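\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}

\title[The collapse without canonical polymorphisms]{The bounded width hierarchy
for infinite-domain CSPs:\\ the collapse without canonical polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

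\begin{abstract}
We prove that every first-order reduct of a $k$-homogeneous $\ell$-bounded
homogeneous structure that has bounded width has relational width at most
$(2k,\max(3k,\ell))$. Mottet, Nagy, Pinsker, and Wrona obtained this bound for
reducts with canonical pseudo-WNU polymorphisms of all arities $n\geq 3$; we
remove that hypothesis. The bound is optimal, and it shows that the bounded
width hierarchy collapses over every finitely bounded homogeneous structure.
The proof uses acyclic graph coverings and Ramsey theory instead of
polymorphisms, and it includes a new proof of Barto's bound $(2,3)$ for finite
structures.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{constraint satisfaction problem} of a relational structure $\rel A$,
its \emph{template}, asks whether a given list of constraints built from the
relations of $\rel A$ can be satisfied. For a finite template the problem is in
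P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by
Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Many problems about orders, graphs,
and trees need an infinite template. Bodirsky and Pinsker conjectured that the
dichotomy extends to the first-order reducts of finitely bounded homogeneous
structures, a class that accommodates many of these problems;
see~\cite{Book,Sheep}.

One of the basic algorithms for such problems is \emph{local consistency
checking}. It maintains lists of partial solutions on sets of $n$ variables and
compares these lists on sets of $m$ variables. A template has \emph{relational
width $(m,n)$} if this procedure refutes every unsatisfiable instance, and it has
\emph{bounded width} if this is so for some $m$ and $n$. Barto and
Kozik~\cite{BK} described the finite templates with bounded width by identities
satisfied by their polymorphisms. Using this description, Barto~\cite{Barto}
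proved that they all have relational width $(2,3)$. In other words, the bounded
width hierarchy collapses.

For infinite templates, identities do not describe bounded width, even among the
reducts of $(\mathbb Q;<)$~\cite{BPR}. Mottet, Nagy, Pinsker, and
Wrona~\cite{MNPW} nevertheless proved a collapse for templates with suitable
\emph{canonical} polymorphisms. These act on orbits and so give access to the
finite theory. Many templates with bounded width lack such polymorphisms,
$(\mathbb Q;<)$ being the simplest one, and it has remained open whether the
collapse extends to all of them. We show that it does, with the same bound.

\subsection{Results}

A structure is $k$-homogeneous if the orbit of a tuple is determined by the
orbits of its subtuples of length at most $k$. It is $\ell$-bounded if
embeddability into it can be tested on substructures with at most $\ell$
elements. Every finitely bounded homogeneous structure has both properties for
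some $k$ and $\ell$. Precise definitions are given in Section~\ref{sect:prelims}.

\begin{theorem}\label{thm:main}
Let $k,\ell\geq 1$, and let $\rel B$ be a homogeneous $\omega$-categorical
structure that is $k$-homogeneous and $\ell$-bounded. Every first-order reduct of
$\rel B$ that has bounded width has relational width at most
$(2k,\max(3k,\ell))$.
\end{theorem}

The first item of \cite[Theorem~1.1]{MNPW} derives this bound from the existence
of $\Aut(\rel B)$-canonical pseudo-WNU polymorphisms of all arities $n\geq3$.
Theorem~\ref{thm:main} assumes only bounded width, which is clearly necessary.
For every $k\geq 2$, none of the three quantities $2k$, $3k$, and $\ell$ can be
lowered (Examples~\ref{ex:k} and~\ref{ex:l}). A finite structure is a first-order
reduct of its domain with all elements named, where $k=1$ and $\ell=2$, so
Theorem~\ref{thm:main} contains Barto's bound $(2,3)$. For $k=2$ and $\ell\leq 6$
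it gives the bound $(4,6)$, with no need to classify the reducts of $\rel B$.

We deduce Theorem~\ref{thm:main} from a Ramsey-type property of bounded width
that makes no reference to a ground structure.

\begin{theorem}\label{thm:colours}
Let $\rel A$ be an $\omega$-categorical structure with bounded width, let
$k\geq1$, and let $\cI$ be a non-trivial $(2k,3k)$-minimal instance of
$\Csp(\rel A)$. For every non-empty set $K$ of at most $k$ variables, let $\chi_K$
be an arbitrary colouring of $A^K$ with finitely many colours. Then one can
choose a tuple $t_C\in C$ for every constraint $C$ so that
\[
\chi_K(t_C|_K)=\chi_K(t_{C'}|_K)
\]
whenever $K$ is contained in the scopes of both $C$ and $C'$.
\end{theorem}

Theorem~\ref{thm:colours} also bounds the first parameter of the relational width
when the ground structure is not finitely bounded.

\begin{corollary}\label{cor:first}
Let $\rel A$ be a first-order reduct of a $k$-homogeneous $\omega$-categorical
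structure. If $\rel A$ has relational width at most $(m,n)$, then it has
relational width at most $(2k,\max(3k,n))$.
\end{corollary}

The proof of Theorem~\ref{thm:colours} has three parts. First, we show that
bounded width implies the solvability of sufficiently acyclic finite coverings of
a path-consistent instance. Second, we place two relations with the same binary
projections at random on such a covering. A counting argument shows that a colour
pattern which is frequent in one relation must also occur in the other. Third, we
compare a given relation in this way with all lines of a Hales--Jewett cube at
once. This makes one colouring $\chi_K$ constant on a copy of the relation, and we
repeat the construction for every $K$.

\subsection{Related results}

The study of local consistency for $\omega$-categorical templates goes back to
Bodirsky and Dalmau~\cite{BD}. The canonical polymorphisms required
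in~\cite{MNPW} are known to characterize bounded width for the model-complete
cores among the reducts of several structures, such as the random graph and unary
structures~\cite{MP,MNPW}. For the reducts of $(\mathbb Q;<)$ and of certain
hypergraphs, the bound of Theorem~\ref{thm:main} was obtained by separate
arguments~\cite{BPR,MNP}. It is noted in~\cite{MNPW} that no class violating the
bound was known. Pinsker~\cite{Sheep} explains why canonical polymorphisms cannot
cover the general case.

Stronger assumptions on the template can give smaller bounds. These include
canonical pseudo-totally symmetric polymorphisms~\cite{MNPW} and, over particular
ground structures, bounded strict width~\cite{Wrona,NP} or quasi J\'onsson
operations~\cite{NPW}. Such results are not implied by ours.

Our coverings are those constructed by Otto~\cite{Otto}, and their local tree
structure is also his idea; see~\cite{ABO} for related statements. The analysis
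of long paths in Section~\ref{sect:covers} resembles the one for Prague instances
in~\cite{BK,Barto}. Sparse instances have been used to study width
in~\cite{FV,Dalmau,AD}. The random labelling in Lemma~\ref{lem:random} follows a
method of Ne\v set\v ril and R\"odl~\cite{NR78}, later developed
in~\cite{AKL,BJM}. The iteration in Section~\ref{sect:ramsey} is modelled on their
partite construction~\cite{NR89}. The final passage from orbits to a solution is
the one used in~\cite{MNPW}.

\subsection{Organisation of the article}

Section~\ref{sect:prelims} fixes the terminology and states the results that we
quote. In Section~\ref{sect:covers} we solve instances on acyclic coverings.
Section~\ref{sect:ramsey} contains the proof of Theorem~\ref{thm:colours}. In
Section~\ref{sect:collapse} we deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:first}, and show that the bound is optimal.

\section{Preliminaries}\label{sect:prelims}

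\subsection{Structures and model-theoretic notions}

Structures are relational and at most countable. For a finite set $U$, we call the
elements of $B^U$ \emph{tuples}. Orbits of tuples refer to the componentwise
action of $\Aut(\rel B)$. A structure $\rel B$ is
\begin{itemize}
\item \emph{$\omega$-categorical} if $B^U$ has finitely many orbits for every
finite $U$;
\item \emph{homogeneous} if every isomorphism between finite substructures extends
to an automorphism;
\item \emph{$k$-homogeneous} if $s,t\in B^U$ lie in the same orbit whenever $s|_K$
and $t|_K$ do for all $K\subseteq U$ with $|K|\leq k$;
\item \emph{$\ell$-bounded} if a finite structure embeds into $\rel B$ whenever
all its substructures with at most $\ell$ elements do.
\end{itemize}
A \emph{first-order reduct} of $\rel B$ is a structure on $B$ whose relations are
first-order definable in $\rel B$ without parameters. Its signature may be
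infinite. First-order reducts of $\omega$-categorical structures are
$\omega$-categorical.

A relation is \emph{pp-definable} if it can be defined from atomic formulas,
including equalities, by conjunction and existential quantification. Every
$\omega$-categorical structure is homomorphically equivalent to an
$\omega$-categorical structure in which all orbits of tuples are pp-definable, its
\emph{model-complete core}~\cite{Cores,Book}. Endomorphisms of a model-complete
core therefore preserve orbits.

\subsection{Minimality and relational width}

We use the definitions of~\cite{MNPW}. An \emph{instance} of $\Csp(\rel A)$
consists of a finite set $V$ of variables and finitely many \emph{constraints}.
Each constraint is a pp-definable relation $C\subseteq A^U$, where the non-empty
set $U\subseteq V$ is its \emph{scope}. A \emph{solution} is a tuple in $A^V$
whose restriction to the scope of each constraint belongs to that constraint. The
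instance is \emph{non-trivial} if no constraint is empty.

\begin{definition}\label{def:min}
Let $1\leq m\leq n$. An instance is \emph{$(m,n)$-minimal} if every set of at most
$n$ variables is contained in a scope, and any two constraints have the same
projection onto every set of at most $m$ variables contained in both scopes. A
structure has \emph{relational width at most $(m,n)$} if all its non-trivial
$(m,n)$-minimal instances have a solution. It has \emph{bounded width} if this
holds for some $m$ and $n$.
\end{definition}

For an $\omega$-categorical structure in a finite signature, bounded width is
equivalent to the definability in Datalog of the class of finite structures that
have no homomorphism to it; see \cite[Section~2.3]{MNPW}. We need this only in the
examples. The following two lemmas are standard.

\begin{lemma}\label{lem:strategy}
Let $\rel A$ be $\omega$-categorical with relational width at most $(m,n)$, and
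let $\cI$ be an instance with variables $V$. Let $\cS$ be a finite family of
non-empty sets $S\subseteq A^{U}$ with $U\subseteq V$, not necessarily definable,
that satisfies the two conditions of $(m,n)$-minimality. If every constraint of
$\cI$ contains a member of $\cS$ with the same scope, then $\cI$ has a solution.
\end{lemma}

\begin{proof}
Add the constraint $A^U$ for every scope $U$ of $\cS$. Suppose that two
constraints have different projections onto a common set $W$ of at most $m$
variables. Keep in each of them only those tuples whose restriction to $W$ occurs
in the other. This preserves pp-definability and the set of solutions, and it
removes no tuple of a member of $\cS$ contained in the constraint. By
$\omega$-categoricity, finitely many such steps lead to a non-trivial
$(m,n)$-minimal instance.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\rel A$ be $\omega$-categorical, let $\rel A'$ be its model-complete core,
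and let $\iota\colon\rel A'\to\rel A$ be a homomorphism.
\begin{enumerate}
\item If $\rel A$ has bounded width, then so does $\rel A'$.
\item The preimages under $\iota$ of the constraints of a non-trivial
$(m,n)$-minimal instance of $\Csp(\rel A)$ form a non-trivial $(m,n)$-minimal
instance of $\Csp(\rel A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a homomorphism $h\colon\rel A\to\rel A'$. For (1), take a non-trivial minimal
instance over $\rel A'$ and interpret its defining formulas in $\rel A$. The
images of its constraints under $\iota$ can serve as $\cS$ in
Lemma~\ref{lem:strategy}, and $h$ maps the resulting solution back to $\rel A'$.

For (2), let $\varphi$ be a pp-formula. Since $h\circ\iota$ preserves orbits, we
have $\varphi^{\rel A'}=\iota^{-1}(\varphi^{\rel A})$. This set contains
$h(\varphi^{\rel A})$, so it is non-empty if $\varphi^{\rel A}$ is. Apply these
facts to the constraints and to their projections.
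\end{proof}

\subsection{Coverings and combinatorial lines}

A \emph{covering} of a finite connected graph $G$ is a graph $\tG$ with a
homomorphism to $G$ that maps the neighbours of each node bijectively onto the
neighbours of its image. We say that nodes, edges, and paths lie \emph{over} their
images. In a finite covering, all nodes of $G$ have the same number of nodes over
them, the \emph{degree} of the covering.

For $F\subseteq E(G)$ and a node $y$ of $\tG$, the \emph{coset} $[y]_F$ is the set
of nodes reachable from $y$ along edges over $F$. A \emph{coset cycle} of length
$j\geq2$ is a sequence $(y_i,F_i)_{i\in\mathbb Z_j}$ such that, for all $i$,
\[
y_{i+1}\in[y_i]_{F_i}\qquad\text{and}\qquad
[y_i]_{F_{i-1}\cap F_i}\cap[y_{i+1}]_{F_i\cap F_{i+1}}=\emptyset .
\]

\begin{theorem}[Otto~\cite{Otto}]\label{thm:otto}
For every $N\geq2$, every finite connected graph has a finite connected covering
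without coset cycles of length at most $N$.
\end{theorem}

In the terminology of~\cite{Otto}, the covering is a connected component of the
Cayley graph of a finite $N$-acyclic groupoid over the given graph.

Let $X$ be a finite non-empty set. A \emph{line} in $X^N$ is a map
$L\colon X\to X^N$ each of whose coordinates is either constant or the identity,
with at least one coordinate of the second kind.

\begin{theorem}[Hales and Jewett~\cite{HJ}]\label{thm:HJ}
For every $X$ and $r$ there is $N$ such that every colouring of $X^N$ with $r$
colours is constant on the image of some line.
\end{theorem}

\section{Solving instances on acyclic coverings}\label{sect:covers}

\subsection{Small sets lift to trees}

\begin{lemma}\label{lem:tree}
For every $N\geq1$, every finite connected graph $G$ has a finite connected
covering $\tG$ with the following property. For every set $Y$ of at most $N$ nodes
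of $\tG$ there are a finite tree $T$, a homomorphism $\phi\colon T\to\tG$, and a
map $\sigma\colon Y\to T$ such that
\begin{enumerate}
\item $\phi(\sigma(y))=y$ for all $y\in Y$, and
\item if $y,y'\in Y$ and $y'\in[y]_F$, then the path in $T$ from $\sigma(y)$ to
$\sigma(y')$ lies over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=E(G)$, and let $\tG$ have no coset cycles of length at most
$\max(3,2^{|E|}N)$. The absence of coset cycles of length $2$ gives
$[y]_F\cap[y]_{F'}=[y]_{F\cap F'}$ for all $y$, $F$, and $F'$. Consequently, if
$B_0,\dots,B_{j-1}$ is a cyclic sequence of cosets in which any two consecutive
members meet but no three consecutive members do, then any choice of
$y_i\in B_{i-1}\cap B_i$ yields a coset cycle. In particular, three pairwise
intersecting cosets have a common node. The same then holds for any finite number
of cosets, by induction, since two of them can be replaced by their intersection.

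Assume that $Y\neq\emptyset$. Consider the graph whose vertices are the pairs
$(y,F)$ with $y\in Y$ and $F\subseteq E$, two pairs being adjacent if their cosets
meet. An induced cycle of length at least $4$ would yield a short coset cycle, so
this graph is chordal. Hence its maximal cliques can be arranged in a tree so that
the cliques containing any given vertex form a subtree~\cite{Gavril}.

For each maximal clique $Q$, choose a node $z_Q$ lying in all cosets of $Q$. Let
$Q$ and $Q'$ be neighbours in the clique tree, and let $F^*$ be the intersection
of the sets $F$ with $(y,F)\in Q\cap Q'$ for some $y$. (Such pairs exist, since
$(y,E)$ belongs to every maximal clique.) By the first paragraph,
$z_{Q'}\in[z_Q]_{F^*}$. Replace the edge $QQ'$ by a path that is mapped to a walk
from $z_Q$ to $z_{Q'}$ over $F^*$, contracting the edge if that walk has length
zero. This defines $T$ and $\phi$.

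For $y\in Y$, the pairs whose cosets contain $y$ form a maximal clique $Q_y$, and
$z_{Q_y}=y$, because $[y]_\emptyset=\{y\}$. Let $\sigma(y)$ be the corresponding
node of $T$. If $y'\in[y]_F$, then $(y,F)$ belongs to $Q_y$ and $Q_{y'}$, and
hence to all cliques between them. This proves (2).
\end{proof}

\subsection{Frames and their coverings}

From here until Section~\ref{sect:proofcolours}, we fix an $\omega$-categorical
model-complete core $\rel A$ with relational width at most $(m_0,n_0)$, where
$n_0\geq2$. A \emph{relation} is a non-empty relation that is pp-definable in
$\rel A$. A subset of a product of relations is regarded as a set of tuples over
$A$ by concatenation. A \emph{port} $v$ of a relation is a tuple of its
coordinates, and $t_v$ denotes the corresponding subtuple of $t$. Ports may
overlap, and they need not exhaust the coordinates.

\begin{definition}
A \emph{frame} on a finite set $V$ consists of relations $D_v$, for $v\in V$, and
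$\Aut(\rel A)$-invariant sets $\rho_{vw}\subseteq D_v\times D_w$ such that
$\rho_{vv}$ is the diagonal of $D_v$, and
\[
\rho_{wv}=\rho_{vw}^{-1},\qquad \rho_{uw}\subseteq\rho_{uv}\circ\rho_{vw}
\qquad\text{for all }u,v,w\in V.
\]
Here $\circ$ denotes relational composition from left to right. A relation $R$
with ports indexed by $U\subseteq V$ \emph{fits} the frame if
$\{(t_v,t_w)\mid t\in R\}=\rho_{vw}$ for all $v,w\in U$.
\end{definition}

Given a frame on $V$, let $G$ be a finite connected bipartite graph with non-empty
sides $V$ and $S$. For each $c\in S$, let $U_c\subseteq V$ be its neighbourhood,
and let $\cR_c$ be a finite non-empty set of relations with ports $U_c$ that fit
the frame.

Consider a graph with a homomorphism to $G$. We call its nodes over $S$
\emph{constraint nodes}. A \emph{labelling} assigns to each node over $c\in S$ a
member of $\cR_c$, whose tuples are the \emph{values} of that node. The values of
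a node over $v\in V$ are the elements of $D_v$. A \emph{solution} gives each node
one of its values, so that $t_v=a$ whenever a constraint node with value $t$ is
adjacent to a node over $v$ with value $a$. Two facts follow directly from the
definitions.
\begin{enumerate}
\item[(T1)] In a finite labelled tree, every solution of a subtree extends to a
solution of the tree.
\item[(T2)] If the ends of a labelled path lie over $v,w\in V$, then every pair in
$\rho_{vw}$ extends to a solution of the path.
\end{enumerate}

The next proposition says that a suitable finite covering behaves much like a
tree. It is the only place in the proof of Theorem~\ref{thm:colours} where bounded
width is exploited.

\begin{proposition}\label{prop:cover}
There is a finite connected covering $\tG$ of $G$ such that the following holds
for every labelling.
\begin{enumerate}
\item[(a)] Every value of a constraint node extends to a solution.
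\item[(b)] For any two distinct constraint nodes $x$ and $x'$, over $c$ and $c'$
respectively, there are $v\in U_c$ and $v'\in U_{c'}$ such that any values $t$ of
$x$ and $t'$ of $x'$ with $(t_v,t'_{v'})\in\rho_{vv'}$ extend to a common
solution.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: long paths.}
For a non-empty set $F\subseteq E(G)$, let $V_F$ be the set of nodes in $V$
incident with $F$. Let $\lambda_F$ be the equivalence relation on the disjoint
union of the sets $D_v$, $v\in V_F$, that is generated by all $\rho_{vw}$ with
$v,w\in V_F$. It is invariant under $\Aut(\rel A)$. The \emph{$F$-class} of a
value $a\in D_v$ is its $\lambda_F$-class. The $F$-class of a value $t$ of a node
over $c$ is the $F$-class of $t_v$, for any $v$ with $cv\in F$; it does not depend
on $v$, because the relation fits the frame. In a solution of a path over $F$, all
values have the same $F$-class.

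By $\omega$-categoricity there is $s\geq1$ such that, for every $F$, any two
$\lambda_F$-equivalent elements are joined by a chain of $s$ generating pairs. The
\emph{support} of a path is the set of edges of $G$ over which its edges lie. Call
a path of positive length \emph{good} if it is a single edge, or if it is a
concatenation of $s$ paths that all have the same support. We claim the following.
\begin{enumerate}
\item[(G1)] If a labelled good path has support $F$, then any values of its two
ends that have the same $F$-class extend to a solution of the path.
\item[(G2)] There is $p\geq1$, depending only on $s$ and $G$, such that every path
is a concatenation of at most $p$ good paths.
\end{enumerate}

For a single edge, $\lambda_F$ is equality and (G1) is clear. Otherwise, the given
values determine values $a_0$ and $a_s$ for the first and the last node of the
path that lie over $V$, and these values are $\lambda_F$-equivalent. Choose a
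chain $a_0,a_1,\dots,a_s$ with $a_i\in D_{v_i}$, $v_i\in V_F$, and
$(a_{i-1},a_i)\in\rho_{v_{i-1}v_i}$. For $0<i<s$, place $a_i$ on a node over $v_i$
in the $i$-th of the $s$ subpaths. If two of the chosen nodes coincide, they
receive the same value, since $\rho_{vv}$ is the diagonal. Now (T2) fills the
gaps.

We prove (G2) by induction on the size of the support $F$. Repeatedly cut off the
shortest initial segment with support $F$. If this can be done $s$ times, the path
is good. If not, the path consists of at most $s$ paths with smaller support,
separated by at most $s-1$ single edges.

\smallskip
\emph{Step 2: the covering.}
Put $n=n_0+2$ and $q=2np+1$. Let $b\geq2$ bound the number of orbits of
assignments of values to any $n$ or fewer nodes of a labelled graph over $G$. Let
$\tG$ be the covering given by Lemma~\ref{lem:tree} for $N=bq$, and fix a
labelling. The trees provided by that lemma inherit a labelling through $\phi$.

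Call an assignment of values to a set of nodes of $\tG$ \emph{coherent} if, for
every $F$, any two distinct nodes $y,y'$ of the set with $y'\in[y]_F$ receive
values with the same $F$-class. For $X\subseteq Y$, let $P_Y(X)$ be the set of
restrictions to $X$ of coherent assignments on $Y$. For $|X|\leq n$, define
\[
\cS_X=\bigcap\,\{P_Z(X)\mid X\subseteq Z,\ |Z|\leq q\}.
\]
All these sets are invariant under $\Aut(\rel A)$. For each orbit that is not
contained in $\cS_X$, choose a set $Z$ that excludes it. The union $Y_X$ of $X$
and the chosen sets satisfies
\begin{equation}\label{eq:small}
|Y_X|\leq bq\qquad\text{and}\qquad P_{Y_X}(X)\subseteq\cS_X .
\end{equation}

Let $|Y|\leq bq$, and take $T$, $\phi$, $\sigma$ from Lemma~\ref{lem:tree}. By
item (2) of that lemma, every solution of $T$ induces a coherent assignment on $Y$
through $\sigma$. By (T1), such solutions exist. We claim that
\begin{equation}\label{eq:large}
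\cS_X\subseteq P_Y(X)\qquad\text{whenever }X\subseteq Y,\ |X|\leq n,\ |Y|\leq bq .
\end{equation}
Indeed, we may assume that $X\neq\emptyset$. The subtree of $T$ spanned by
$\sigma(X)$ splits into at most $2n$ paths that meet only in their ends, with
$\sigma(X)$ among those ends. By (G2), it splits in the same way into at most
$2np$ good paths. Let $Z$ be the image under $\phi$ of the set consisting of
$\sigma(X)$ and the ends of these good paths. Then $X\subseteq Z$ and $|Z|\leq q$.
Any $a\in\cS_X$ therefore extends to a coherent assignment on $Z$. Pull this
assignment back along $\phi$. The two ends of each good path with support $F$
receive values with the same $F$-class. By (G1) and (T1) we obtain a solution of
$T$, which induces a coherent extension of $a$ to $Y$. This
proves~\eqref{eq:large}.

It follows that
\begin{equation}\label{eq:forth}
\cS_{X'}|_X=\cS_X\qquad\text{whenever }X\subseteq X'\text{ and }|X'|\leq n.
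\end{equation}
For the inclusion ``$\supseteq$'', apply \eqref{eq:large} to $X$ and $Y_{X'}$, and
then use \eqref{eq:small} for $X'$. For the other inclusion, let $Z\supseteq X$
have at most $q$ elements, and apply \eqref{eq:large} to $X'$ and $Z\cup X'$; the
latter set has at most $q+n\leq bq$ elements.

\smallskip
\emph{Step 3: applying bounded width.}
Let $1\leq|X_0|\leq2$ and $a\in\cS_{X_0}$. We show that $a$ extends to a solution
of $\tG$. Encode $\tG$ as an instance of $\Csp(\rel A)$ as follows. Each node gets
its own block of variables, constrained to be a value of that node, and each edge
contributes the corresponding equalities. Add a constraint requiring the blocks of
$X_0$ to lie in the orbit $O$ of $a$. This is permitted because $\rel A$ is a
model-complete core.

Let $W$ be a non-empty set of variables such that the set $X$ of nodes whose
blocks meet $W$ has at most $n_0$ elements. Define $S_W$ to be the projection onto
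$W$ of
\[
\{a'\in\cS_{X\cup X_0}\mid a'|_{X_0}\in O\}.
\]
By~\eqref{eq:forth}, the sets $S_W$ are non-empty, and $S_{W'}$ projects onto
$S_W$ whenever $W\subseteq W'$. The scope $W$ of each constraint meets at most two
blocks, and the constraint contains $S_W$. For the equalities along an edge, this
follows from coherence, with $F$ consisting of the image of that edge.
Lemma~\ref{lem:strategy} now gives a solution, and an automorphism turns it into a
solution that extends $a$.

Finally, let $X_0=\{x,x'\}$ consist of one or two constraint nodes, and take $T$
and $\sigma$ for $Y=Y_{X_0}$. By (T1) and~\eqref{eq:small}, the end values of any
solution of the path from $\sigma(x)$ to $\sigma(x')$ form an element of
$\cS_{X_0}$. They therefore extend to a solution of $\tG$. For $x=x'$ this is (a).
For $x\neq x'$, let $v$ and $v'$ be the nodes of $G$ below the second and the
penultimate node of the path. Then (b) follows from (T2).
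\end{proof}

\section{A Ramsey property of bounded width}\label{sect:ramsey}

\subsection{Comparing two relations}

Let $D$ be a relation with a finite colouring $\chi$. Given a non-empty set $X$ of
ports with values in $D$, we call a tuple $t$ \emph{monochromatic} if $\chi(t_e)$
is the same for all $e\in X$.

\begin{lemma}\label{lem:random}
Let $(P_{ee'})_{e,e'\in X}$ be a frame on $X$ all of whose domains equal $D$. Let
$R_0$ and $R_1$ be relations with ports $X$ that fit it, and let $\varepsilon>0$.
Then there are disjoint finite sets $I\neq\emptyset$ and $J$ and a relation
$Q\subseteq R_0^I\times R_1^J$ with the following properties.
\begin{enumerate}
\item[(a)] The projection of $Q$ onto each entry is all of $R_0$ or $R_1$,
respectively.
\item[(b)] For any two distinct entries there are $e,e'\in X$ such that the
projection of $Q$ onto these entries contains all pairs $(t,t')$ of tuples from
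the respective relations with $(t_e,t'_{e'})\in P_{ee'}$.
\item[(c)] If a tuple of $Q$ has at least $\varepsilon|I|$ monochromatic entries
in $I$, then it has a monochromatic entry in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the number of colours, and choose $M$ with
$r^{|X|}2^{-\varepsilon M/2}<1/2$. Let $G$ be the complete bipartite graph between
$X$ and a set $S$ of size $M$, with $\cR_c=\{R_0,R_1\}$ for all $c\in S$. Let
$\tG$ be given by Proposition~\ref{prop:cover}, and let $d$ be its degree. Then
$\tG$ has $Md$ constraint nodes and $|X|d$ other nodes. Put each constraint node
into $I$ or into $J$, independently and with probability $1/2$.

Fix an $r$-colouring of the nodes over $X$, and call a constraint node
\emph{uniform} if all its neighbours have the same colour. If there are at least
$\varepsilon Md/2$ uniform nodes, then the probability that none of them lies in
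$J$ is at most $2^{-\varepsilon Md/2}$. The probability that this happens for some
colouring is thus at most
\[
r^{|X|d}\,2^{-\varepsilon Md/2}<1/2 .
\]
By symmetry, $|I|\geq Md/2$ with probability at least $1/2$. We can therefore fix
$I$ and $J$ so that $|I|\geq Md/2$, and so that every colouring with at least
$\varepsilon Md/2$ uniform nodes has a uniform node in $J$.

Label the nodes of $I$ by $R_0$ and those of $J$ by $R_1$. Let $Q$ be the set of
restrictions of solutions to the constraint nodes; this set is pp-definable. Items
(a) and (b) hold by Proposition~\ref{prop:cover}. For (c), colour the nodes over
$X$ by applying $\chi$ to their values in a solution.
\end{proof}

\subsection{The partite step}

Fix a frame $(D_K,\rho_{KK'})$ on a finite set $\cK$.

\begin{definition}
A \emph{picture} is a relation $\Pi$ with finitely many ports, each port $x$
having a \emph{type} $\tau(x)\in\cK$, such that every type occurs and
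\[
\rho_{\tau(x)\tau(x')}\subseteq\{(t_x,t_{x'})\mid t\in\Pi\}\subseteq
D_{\tau(x)}\times D_{\tau(x')}
\]
for all ports $x$ and $x'$.
\end{definition}

We regard a relation $\Pi'\subseteq\Pi^Y$ as having the ports of all its entries,
with their original types.

\begin{proposition}\label{prop:partite}
Let $\Pi$ be a picture, let $K\in\cK$, and let $\chi$ be a finite colouring of
$D_K$. Then there are a finite set $Y$ and a picture $\Pi'\subseteq\Pi^Y$ such
that every tuple of $\Pi'$ has an entry that is monochromatic on the ports of type
$K$.
\end{proposition}

\begin{proof}
Let $X$ be the set of ports of $\Pi$ of type $K$, and put $D=D_K$. For
$e,e'\in X$, let $P_{ee'}=\{(t_e,t_{e'})\mid t\in\Pi\}$. These relations form a
frame on $X$, and $\Pi$ fits it. Since $\Pi$ is a picture, every $P_{ee'}$
contains the diagonal of $D$.

\smallskip
\emph{Step 1: the cube.}
Choose $N$ by Theorem~\ref{thm:HJ} for $X$ and the number of colours of $\chi$.
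Let $\cL$ be the set of lines in $X^N$, and define the pp-definable relation
\[
H=\bigl\{h\in D^{X^N}\ \big|\ (h_{L(e)},h_{L(e')})\in P_{ee'}
\text{ for all }L\in\cL\text{ and }e,e'\in X\bigr\}.
\]
It contains the constant tuple $\bar u$ for every $u\in D$. It also contains the
tuple $w\mapsto t_{w_i}$ for every $t\in\Pi$ and every $i\leq N$. Indeed, on any
line this tuple is either constant or a copy of $(t_e)_{e\in X}$, and the second
case occurs when the $i$-th coordinate of the line is the identity. Hence, for
every $L\in\cL$, the relation $H$ with the ports $(L(e))_{e\in X}$ fits the frame
$(P_{ee'})$. By the choice of $N$, every $h\in H$ is monochromatic on some line.

For each $L\in\cL$, apply Lemma~\ref{lem:random} with $\varepsilon=1/|\cL|$, with
$R_0=H$ carrying these ports, and with $R_1=\Pi$. We obtain a relation
\[
Q_L\subseteq H^{I_L}\times\Pi^{J_L}.
\]
For $i,i'\in I_L$, let $Q^L_{ii'}\subseteq H\times H$ be the projection of $Q_L$
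onto the entries $i$ and $i'$. By items (a) and (b) of the lemma, and by the
definition of $H$, it contains the diagonal of $H$.

\smallskip
\emph{Step 2: treating all lines at once.}
Let $Z=\prod_{L\in\cL}I_L$. Give every $z\in Z$ the domain $H$, and put
\[
\theta_{zz'}=\bigcup_{L\in\cL}Q^L_{z_Lz'_L}.
\]
For each fixed $L$, the relations $Q^L_{ii'}$ form a frame on $I_L$. It follows
that $(\theta_{zz'})$ is a frame on $Z$. If $z$ and $z'$ agree outside the
coordinate $L$, then $\theta_{zz'}=Q^L_{z_Lz'_L}$, since all other terms of the
union are the diagonal.

Define a connected bipartite graph $G$ with $Z$ as one side. For every $L$ and
every choice of the coordinates other than $L$, there is one node on the other
side, said to have \emph{direction} $L$. It is adjacent to the $|I_L|$ points of
$Z$ with the chosen coordinates. Its only admissible relation is $Q_L$, with the
entries in $I_L$ as ports. By the preceding paragraph, this relation fits the
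frame $(\theta_{zz'})$.

Let $\tG$ be the covering given by Proposition~\ref{prop:cover}. Let $Y$ be the
set of pairs $(\xi,j)$, where $\xi$ is a constraint node of $\tG$, of direction
$L$ say, and $j\in J_L$. A solution of $\tG$ assigns a tuple of $\Pi$ to each such
pair. Let $\Pi'\subseteq\Pi^Y$ consist of all assignments obtained in this way. It
is a non-empty pp-definable relation.

\smallskip
\emph{Step 3: a monochromatic entry.}
Take a solution of $\tG$, and let $\widetilde Z$ be the set of nodes over $Z$. The
value of each node in $\widetilde Z$ is monochromatic on some line. Hence there is
a line $L$ that works for at least $\varepsilon|\widetilde Z|$ of these nodes.
Since $\tG$ is a covering, the neighbourhoods of the constraint nodes of direction
$L$ partition $\widetilde Z$ into sets of size $|I_L|$. The value of one of these
constraint nodes therefore has at least $\varepsilon|I_L|$ entries in $I_L$ that
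are monochromatic on $L$. By Lemma~\ref{lem:random}(c), it has an entry in $J_L$
that is monochromatic on $X$.

\smallskip
\emph{Step 4: $\Pi'$ is a picture.}
Consider a port $x$ of the entry $(\xi,j)$ and a port $x'$ of the entry
$(\xi',j')$. Let $L$ and $L'$ be the directions of $\xi$ and $\xi'$. Given
$(a,a')\in\rho_{\tau(x)\tau(x')}$, we must find a solution of $\tG$ in which these
two ports have the values $a$ and $a'$.

By the frame axioms, there is $u\in D$ with $(a,u)\in\rho_{\tau(x)K}$ and
$(u,a')\in\rho_{K\tau(x')}$. Since $\Pi$ is a picture, for any $e,e'\in X$ there
are $t,t'\in\Pi$ with
\begin{equation}\label{eq:through}
t_x=a,\qquad t_e=u,\qquad t'_{e'}=u,\qquad t'_{x'}=a'.
\end{equation}
Recall also that $(u,u)$ belongs to every $P_{ee'}$. We distinguish three cases.

If $(\xi,j)=(\xi',j')$, choose a tuple of $\Pi$ with the values $a$ and $a'$ at
$x$ and $x'$. Extend it by Lemma~\ref{lem:random}(a) and then by
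Proposition~\ref{prop:cover}(a).

If $\xi=\xi'$ and $j\neq j'$, take the ports $e,e'$ that Lemma~\ref{lem:random}(b)
provides for $j$ and $j'$. The tuples in~\eqref{eq:through} then extend to a tuple
of $Q_L$, and Proposition~\ref{prop:cover}(a) applies.

If $\xi\neq\xi'$, then Proposition~\ref{prop:cover}(b) provides a port $i\in I_L$
of $\xi$ and a port $i'\in I_{L'}$ of $\xi'$. Apply Lemma~\ref{lem:random}(b) to
the entries $j$ and $i$ of $Q_L$. By~\eqref{eq:through}, there is a tuple of $Q_L$
whose $j$-th entry has the value $a$ at $x$ and whose $i$-th entry is $\bar u$. In
the same way, there is a tuple of $Q_{L'}$ whose $j'$-th entry has the value $a'$
at $x'$ and whose $i'$-th entry is $\bar u$. Since $(\bar u,\bar u)$ belongs to
every $\theta_{zz'}$, these two tuples extend to a common solution of $\tG$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:colours}}\label{sect:proofcolours}

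By Lemma~\ref{lem:core}, we may assume that $\rel A$ is a model-complete core.
Indeed, we can pull the constraints and the colourings back along $\iota$, and at
the end apply $\iota$ to the tuples found.

Let $\cK=\{K_1,\dots,K_g\}$ be the set of non-empty sets of at most $k$ variables
of $\cI$. For $K,K'\in\cK$, choose a constraint $C$ whose scope contains
$K\cup K'$, and put
\[
D_K=\{t|_K\mid t\in C\},\qquad \rho_{KK'}=\{(t|_K,t|_{K'})\mid t\in C\}.
\]
These sets do not depend on $C$, because $|K\cup K'|\leq2k$. They form a frame,
because any three members of $\cK$ are contained in a common scope.

Let $\Pi_0$ be the product of all constraints of $\cI$, on disjoint sets of
coordinates. For every constraint $C$ and every $K\in\cK$ contained in its scope,
let $\Pi_0$ have a port of type $K$, given by restricting the $C$-entry to $K$.
Then $\Pi_0$ is a picture. For $i=1,\dots,g$, let $\Pi_i$ be the picture that
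Proposition~\ref{prop:partite} provides for $\Pi_{i-1}$, $K_i$, and $\chi_{K_i}$.

Take any tuple of $\Pi_g$. It has an entry in $\Pi_{g-1}$ that is monochromatic on
the ports of type $K_g$. That entry in turn has an entry in $\Pi_{g-2}$ that is
monochromatic on the ports of type $K_{g-1}$, and it remains so on those of type
$K_g$. Continuing in this way, we reach a tuple $(t_C)_C\in\Pi_0$ that is
monochromatic on the ports of each type. This is the required choice of
tuples.\qed

\section{The collapse of the relational width hierarchy}\label{sect:collapse}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:first}}

Let $\rel A$ be a first-order reduct of a $k$-homogeneous $\omega$-categorical
structure $\rel B$, and assume that $\rel A$ has bounded width. In this
subsection, orbits refer to $\Aut(\rel B)$.

Let $\cI$ be a non-trivial $(2k,3k)$-minimal instance of $\Csp(\rel A)$, with
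variables $V$. Apply Theorem~\ref{thm:colours}, colouring each tuple by its orbit.
By $k$-homogeneity, we obtain tuples $t_C\in C$ such that
\begin{equation}\label{eq:orbits}
\text{$t_C|_W$ and $t_{C'}|_W$ lie in the same orbit whenever $W$ is contained in
both scopes.}
\end{equation}
Moreover, every constraint $C$ contains the whole orbit of $t_C$.

\begin{proof}[Proof of Corollary~\ref{cor:first}]
If $\cI$ is $(2k,\max(3k,n))$-minimal, then by~\eqref{eq:orbits} the orbits of the
tuples $t_C$ satisfy the conditions of $(m,n)$-minimality. By
Lemma~\ref{lem:strategy}, the instance $\cI$ has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rel B$ in addition be homogeneous and $\ell$-bounded. Put
$n=\max(3k,\ell)$, and let $\cI$ be $(2k,n)$-minimal. By~\eqref{eq:orbits}, every
set $W$ of at most $n$ variables has a well-defined orbit $O_W$, and these orbits
are compatible with restriction. Write $v\approx w$ if the tuples in $O_{\{v,w\}}$
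take the same value at $v$ and $w$. Since $n\geq3$, this is an equivalence
relation. Let $V_0$ be a set of representatives, and let $\pi\colon V\to V_0$ send
each variable to its representative.

Define a structure on $V_0$ in the signature of $\rel B$ as follows. An atomic
formula holds if it involves a set $W$ of at most $n$ elements and is true of the
tuples in $O_W$. All substructures with at most $\ell$ elements embed into
$\rel B$. By $\ell$-boundedness, the whole structure has an embedding $f$ into
$\rel B$. By homogeneity, $f|_W\in O_W$ for every $W\subseteq V_0$ with
$|W|\leq n$.

Put $s=f\circ\pi$, and let $K$ be a set of at most $k$ variables. The set
$K\cup\pi(K)$ has at most $n$ elements, and every tuple in its orbit takes the
same value at $v$ and at $\pi(v)$ for all $v\in K$. Hence $s|_K\in O_K$. By
$k$-homogeneity, the restriction of $s$ to the scope of any constraint $C$ lies in
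the orbit of $t_C$, and therefore in $C$. Thus $s$ is a solution.
\end{proof}

\subsection{Optimality of the bound}

The next two examples extend the corresponding examples for graphs in~\cite{MNPW}
to all $k\geq2$.

\begin{example}\label{ex:k}
Let $\rel B=(B;E)$ be the universal homogeneous $k$-uniform hypergraph, which is
$k$-homogeneous and $k$-bounded. Let $R$ consist of the pairs of injective
$k$-tuples exactly one of which belongs to $E$, and put $\rel A=(B;R)$. A finite
structure maps homomorphically to $\rel A$ if and only if both halves of each of
its $R$-tuples are injective and the resulting graph on $k$-element sets is
bipartite. The failure of this condition is definable in Datalog, so $\rel A$ has
bounded width. Note that $\neq$ is a projection of $R$.

Let $V$ be the disjoint union of three $k$-tuples of variables $K_1,K_2,K_3$. The
three conditions $R(K_i,K_j)$ with $i<j$ have no common solution. For
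$W\subsetneq V$, let $C_W$ be the set of injective tuples in $B^W$ that satisfy
those conditions whose variables lie in $W$. There is at most one such condition,
so $C_W$ is non-empty, and it projects onto $C_{W'}$ for every $W'\subseteq W$.
The constraints $C_W$ thus form a non-trivial $(3k-1,3k-1)$-minimal instance
without a solution.

Next, take the three constraints $C_{K_i\cup K_j}$ together with the constraint of
all injective tuples in $B^V$. This instance is non-trivial and
$(2k-1,n)$-minimal for every $n\geq 2k-1$, and it has no solution either. Hence
$\rel A$ has relational width at most $(m,n)$ only if $m\geq2k$ and $n\geq3k$.
\end{example}

\begin{example}\label{ex:l}
For $\ell>k$, let $\rel B$ be the universal homogeneous $k$-uniform hypergraph
without a clique on $\ell$ vertices. It is $k$-homogeneous and $\ell$-bounded. It
has bounded width, since a finite structure fails to map to it precisely when it
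contains a hyperedge with a repeated entry or a clique on $\ell$ vertices. Take
$\ell$ variables, and require each set of $\ell-1$ of them to form a clique. This
instance is non-trivial and $(\ell-1,\ell-1)$-minimal, and it has no solution.
Hence $\rel B$ has relational width at most $(m,n)$ only if $n\geq\ell$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKL} O.~Angel, A.~S. Kechris, and R.~Lyons.
Random orderings and unique ergodicity of automorphism groups.
\emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{AD} A.~Atserias and V.~Dalmau.
Promise constraint satisfaction and width. In \emph{Proc. SODA}, 2022.

\bibitem{ABO} K.~Auinger, J.~Bitterlich, and M.~Otto.
Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and
Ribes--Zalesskii, revisited and strengthened. arXiv:2507.11685.

\bibitem{Barto} L.~Barto.
The collapse of the bounded width hierarchy.
\emph{J. Log. Comput.} 26(3) (2016), 923--943.

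\bibitem{BK} L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J. ACM} 61(1) (2014), 3:1--3:19.

\bibitem{Cores} M.~Bodirsky.
Cores of countably categorical structures.
\emph{Log. Methods Comput. Sci.} 3(1) (2007).

\bibitem{Book} M.~Bodirsky.
\emph{Complexity of Infinite-Domain Constraint Satisfaction}.
Cambridge University Press, 2021.

\bibitem{BD} M.~Bodirsky and V.~Dalmau.
Datalog and constraint satisfaction with infinite templates.
\emph{J. Comput. Syst. Sci.} 79(1) (2013), 79--100.

\bibitem{BPR} M.~Bodirsky, W.~Pakusa, and J.~Rydval.
Temporal constraint satisfaction problems in fixed-point logic.
In \emph{Proc. LICS}, 237--251, 2020.

\bibitem{BJM} S.~Braunfeld, C.~Jahel, and P.~Marimon.
When invariance implies exchangeability (and applications to invariant Keisler
measures). arXiv:2408.08370.

\bibitem{Bulatov} A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 319--330, 2017.

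\bibitem{Dalmau} V.~Dalmau.
There are no pure relational width 2 constraint satisfaction problems.
\emph{Inform. Process. Lett.} 109 (2009).

\bibitem{FV} T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a
study through Datalog and group theory.
\emph{SIAM J. Comput.} 28(1) (1998), 57--104.

\bibitem{Gavril} F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.

\bibitem{HJ} A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
\emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

\bibitem{MNP} A.~Mottet, T.~Nagy, and M.~Pinsker.
An order out of nowhere: a new algorithm for infinite-domain CSPs.
arXiv:2301.12977.

\bibitem{MNPW} A.~Mottet, T.~Nagy, M.~Pinsker, and M.~Wrona.
Collapsing the bounded width hierarchy for infinite-domain constraint satisfaction
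problems: when symmetries are enough.
\emph{SIAM J. Comput.} 53(6) (2024), 1709--1745. arXiv:2102.07531.

\bibitem{MP} A.~Mottet and M.~Pinsker.
Smooth approximations and CSPs over finitely bounded homogeneous structures.
In \emph{Proc. LICS}, 2022.

\bibitem{NP} T.~Nagy and M.~Pinsker.
Strict width for constraint satisfaction problems over homogeneous structures of
finite duality. arXiv:2402.09951.

\bibitem{NPW} T.~Nagy, M.~Pinsker, and M.~Wrona.
New sufficient algebraic conditions for local consistency over homogeneous
structures of finite duality. arXiv:2502.02090.

\bibitem{NR78} J.~Ne\v set\v ril and V.~R\"odl.
On a probabilistic graph-theoretical method.
\emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

\bibitem{NR89} J.~Ne\v set\v ril and V.~R\"odl.
The partite construction and Ramsey set systems.
\emph{Discrete Math.} 75 (1989), 327--334.

\bibitem{Otto} M.~Otto.
Acyclicity in finite groups and groupoids.
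arXiv:1806.08664, version of February 2024.

\bibitem{Sheep} M.~Pinsker.
Current challenges in infinite-domain constraint satisfaction: dilemmas of the
infinite sheep. In \emph{Proc. ISMVL}, 80--87, 2022.

\bibitem{Wrona} M.~Wrona.
On the relational width of first-order expansions of finitely bounded homogeneous
binary cores with bounded strict width. In \emph{Proc. LICS}, 958--971, 2020.

\bibitem{Zhuk} D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{J. ACM} 67(5) (2020), 30:1--30:78.

\end{thebibliography}

\end{document}
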